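\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exact threshold for the validity of numerical trajectories
in the synchronization transition of coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In lattices of logistic maps at the outer crisis, shadowing of synchronized
trajectories has been thought to break down at the onset of unstable dimension
variability. We prove that it holds for infinite time at all couplings before the
blowout bifurcation, with a worst-case distance asymptotic to $\sqrt{\delta/3}$ for
one-step errors $\delta$, and that it fails after the blowout. For a class of unimodal
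maps at the outer crisis we express the threshold through periodic orbits, and show
that it precedes the blowout unless their multipliers are those of the logistic map.
\end{abstract}

\maketitle

Coupled map lattices are among the simplest models of spatiotemporal chaos, and most
of what is known about them comes from computation \cite{kaneko}. With strong enough
coupling they display complete synchronization (CS), in which all sites follow one
chaotic orbit. When the coupling is weakened, the CS state loses transversal stability
in two stages \cite{ashwin}. First a periodic orbit of the synchronization manifold
becomes transversely unstable. The manifold then contains orbits with different
numbers of unstable directions, which is called unstable dimension variability (UDV)
\cite{kostelich}. Later the typical orbits become unstable too, at the blowout
bifurcation.

Between these two events it is not obvious that a computation can be trusted. A
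numerical trajectory is shadowed if some true trajectory stays close to it, and UDV is
regarded as the most serious obstacle to shadowing \cite{dawson}. A diffusion model
predicts that shadowing then lasts only for a time which is a power of the one-step
error \cite{sauer}. A law of this kind has been proved for linear skew products
\cite{tikhomirov}, and there are open sets of maps for which almost no noisy
trajectory is shadowed forever \cite{yuan}. Viana {\it et al.} \cite{viana,viana05}
applied this picture to a ring of logistic maps with power-law coupling. From
histograms of finite-time Lyapunov exponents they concluded that shadowing breaks down
in the transition region between the onset of UDV and the blowout.

In this paper we locate the breakdown rigorously, for any number of sites and any
symmetric averaging coupling. For the ring of Ref.~\cite{viana} we find that shadowing
survives in the whole transition region. Earlier exact results for this ring concern
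the linearized dynamics: the blowout line is known \cite{anteneodo}, and the
finite-time exponents are known to be far from Gaussian \cite{ftle}. Nonlinear proofs
of synchronization have been given under a bound on the largest slope of the map,
which excludes UDV \cite{jost}, for rings of up to five logistic maps \cite{lin}, and
for piecewise linear maps \cite{zhang}. They deal with exact orbits, and we know of no
earlier shadowing theorem for the transition region. Like Ref.~\cite{lin} we use a
Lyapunov function. Its weight is a modification of the singular metric used for single
maps of Ulam--von Neumann type \cite{jiang}.

We consider $N\ge2$ sites evolving by
\begin{equation}\label{cml}
\bx_{n+1}=F(\bx_n)\equiv A\,f(\bx_n),\qquad \bx_n\in[0,1]^N ,
\end{equation}
where $f$ acts site by site and $A$ is a symmetric matrix with nonnegative entries and
unit row sums. The synchronization manifold is $\cS=\{z\one:0\le z\le1\}$, with
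$\one=(1,\dots,1)$. Let $\rho$ be the largest modulus of an eigenvalue of $A$ on the
vectors orthogonal to $\one$. We assume $0<\rho<1$. The ring of Ref.~\cite{viana} has
$f(x)=4x(1-x)$, $N=2N'+1$, $A_{ii}=1-\epsilon$ and
$A_{i,i\pm j}=\epsilon j^{-\alpha}/\eta$ for $1\le j\le N'$, where
$\eta=2\sum_{j=1}^{N'}j^{-\alpha}$. In that case \cite{anteneodo}
\begin{equation}\label{rho}
\rho=\max_{1\le k\le N'}\Big|1-\epsilon+\frac{2\epsilon}{\eta}
\sum_{j=1}^{N'}\frac{\cos(2\pi jk/N)}{j^{\alpha}}\Big| .
\end{equation}

As a diagnostic of CS we use the spread of the sites. Write $\langle\cdot\rangle$ for
the average over sites, $\|\bv\|=\langle\bv^2\rangle^{1/2}$, and $|\bv|$ for the
maximum norm, so that $\|\bv\|\le|\bv|\le\sqrt N\|\bv\|$. Powers of vectors are taken
site by site. A state $\bx$ has mean $m=\langle\bx\rangle$, deviation $\bv=\bx-m\one$
and spread $s=\|\bv\|$. A $\delta$-trajectory is a finite or infinite sequence in the
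cube $[0,1]^N$ with $|\bx_{n+1}-F(\bx_n)|\le\delta$. Thus the errors are arbitrary,
except that they must not take a site out of $[0,1]$. This restriction is already
needed for one logistic map, whose orbits would otherwise escape to infinity. The
shadowing distance of a $\delta$-trajectory is the infimum of $\sup_n|\bx_n-\bz_n|$
over the true trajectories $\bz_n$ of Eq.~(\ref{cml}). We denote by $E(\delta)$ the
supremum of the shadowing distance, and by $B(\delta)$ the supremum of the burst size
$\sup_n s(\bx_n)$, over all $\delta$-trajectories that start on $\cS$. The letter $C$
stands for positive constants which may depend on $f$ and $A$, but not on $\delta$, on
time, or on the trajectory.

For the logistic map, the origin has multiplier $4$ and every other cycle of period
$n$ has multiplier $\pm2^n$. Hence UDV sets in at $\rho=1/4$ and the blowout occurs at
$\rho=1/2$. We shall prove that there are three regimes as $\delta\to0$.

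(i) For $\rho<1/2$, with or without UDV,
\begin{equation}\label{main}
E(\delta)=[1+o(1)]\sqrt{\delta/3},\qquad
B(\delta)=\delta^{\,\min\{1,\,\log_4(1/\rho)\}+o(1)} .
\end{equation}

(ii) For $\rho=1/2$, we have $E(\delta)\ge\delta^{1/3}/C$.

(iii) For $\rho>1/2$, $E(\delta)$ is bounded away from zero.

\noindent
The square-root law therefore holds if and only if $\rho<1/2$, and its constant
depends neither on the lattice size nor on the coupling. The onset of UDV shows up
only in the exponent of the burst size.

These regimes are a special case of a general criterion. Call $f$ admissible if it is
$C^3$, $f(0)=f(1)=0$, its only critical point $c$ in $[0,1]$ has $f(c)=1$ and
$f''(c)<0$, and some iterate of $f$ is uniformly expanding in the coordinate
$\theta(x)=\arcsin\sqrt x$. The logistic map is admissible, since in this coordinate
it is the tent map of slope $2$. Put $a=f'(0)$ and
\begin{equation}\label{Lambda}
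\Lambda=\sup\big\{|(f^n)'(q)|^{1/n}:\ n\ge1,\ f^n(q)=q,\ 0<q<1\big\},\qquad
\beta=\min\Big\{1,\frac{\ln(1/\rho)}{\ln a}\Big\}.
\end{equation}
The fixed point at the origin is left out of $\Lambda$. For every admissible map and
all small $\delta$ the following hold.

(A) If $\rho\Lambda<1$, then $\beta>1/2$ and $B(\delta)=\delta^{\beta+o(1)}$. There
are a neighborhood $U$ of $\cS$ in the cube and a number $\kappa<1$, both independent
of $\delta$, such that every $\delta$-trajectory starting in $U$ stays in $U$ and
satisfies
\begin{equation}\label{shadow}
|\bx_n-z_n\one|\le C\big(\sqrt\delta+\kappa^n\sqrt{s(\bx_0)}\,\big)
\qquad\mbox{for all } n\ge0,
\end{equation}
for some true orbit $z_n$ of $f$. In particular $E(\delta)\le C\sqrt\delta$.

(B) If $\rho\Lambda>1$, there is an $r>0$, independent of $\delta$, such that each
point of $\cS$ is the start of a $\delta$-trajectory of at most $C\ln(1/\delta)$ steps
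whose shadowing distance is at least $r$. Suppose moreover that the errors are random,
and that given the past, $\bx_{n+1}$ has density at least $\delta^{-N}/C$ on the
points of the cube within $\delta$ of $F(\bx_n)$. Then such a trajectory occurs with
probability at least $\delta^{C}$.

We begin the proofs with the uncoupled map. Let $w(x)=4x(1-x)$, which serves as a
weight whatever the map $f$. By Taylor's theorem,
\begin{equation}\label{factor}
|f'(x)|=|x-c|\,p_1(x),\qquad w(f(x))=(x-c)^2p_2(x)\,w(x),
\end{equation}
with $p_1$ and $p_2$ positive and Lipschitz on $[0,1]$. In the coordinate $\theta$ the
slope of $f$ has modulus $g=p_1/\sqrt{p_2}$, and that of $f^n$ has modulus
$G_n(x)=\prod_{k<n}g(f^k(x))$. The map $f^n$ has $2^n$ laps (maximal intervals of
monotonicity), each mapped onto $[0,1]$. By admissibility its inverse branches
contract $\theta$-distances by a factor $C\tau^n$ with $\tau<1$. Since $\ln g$ is
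Lipschitz in $\theta$, summing a geometric series shows that $\ln G_n$ varies by at
most $C$ on each lap. Every lap but the first contains a fixed point of $f^n$ in
$(0,1)$, and there $G_n=|(f^n)'|\le\Lambda^n$. The first lap shares an endpoint with
the second. Therefore
\begin{equation}\label{Gn}
G_n(x)\le C\Lambda^n\qquad(0\le x\le1).
\end{equation}
As $G_n(0)=a^{n/2}$, we obtain $1<\sqrt a\le\Lambda$. Thus $\rho\Lambda<1$ implies
$\beta>1/2$.

Assume now $\rho\Lambda<1$ and fix any $b$ with $1-\beta<b<1/2$; constants may depend
on $b$. Then $\rho a^{1-b}<1$, so we can choose
$\max\{\Lambda,a^{1-b}\}<\Gamma_1<\Gamma<1/\rho$. The weighted slope
\begin{equation}\label{gb}
g_b(x)=|f'(x)|\Big[\frac{w(x)}{w(f(x))}\Big]^b=p_1(x)\,p_2(x)^{-b}\,|x-c|^{1-2b}
\end{equation}
is continuous on $[0,1]$, with $g_b(0)=a^{1-b}$ and $g_b(c)=0$. For $0<x<1$,
\begin{equation}\label{Pn}
P_n(x)\equiv\prod_{k<n}g_b(f^k(x))=G_n(x)\Big[\frac{w(f^n(x))}{w(x)}\Big]^{1/2-b}.
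\end{equation}
Take $h>0$ so small that $g_b\le\Gamma_1$ on $[0,h]$, and $f\le1-h$ on
$[0,h]\cup[1-h,1]$. On $[h,1-h]$, Eqs.~(\ref{Gn}) and (\ref{Pn}) give
$P_n\le C\Lambda^n$. Before an orbit first enters $[h,1-h]$, it spends at most one
step in $(1-h,1]$ and all the others in $[0,h)$. Hence $P_n\le C\Gamma_1^n$ on all of
$[0,1]$. The series $\phi=\sum_{n\ge0}\Gamma^{-n}P_n$, with $P_0=1$, therefore defines
a continuous function $\phi\ge1$, and
\begin{equation}\label{phi}
g_b(x)\,\phi(f(x))=\Gamma\,[\phi(x)-1]\le\Gamma\phi(x).
\end{equation}

We can now construct a Lyapunov function for the lattice. Since the sites are
nonnegative, $s^2\le\langle\bx^2\rangle\le Nm^2$. The same applies to $\one-\bx$, so
\begin{equation}\label{cube}
s\le\sqrt N\min\{m,1-m\}\le\tfrac12\sqrt N\,w(m).
\end{equation}
This inequality is the reason why the origin does no harm: near it, the spread cannot
outgrow the mean. Define
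\begin{equation}\label{V}
W(\bx)=\frac{s}{w(m)^b},\qquad V(\bx)=\phi(m)\,W(\bx),
\end{equation}
with $W=0$ at $\mathbf0$ and $\one$. By Eq.~(\ref{cube}), $s\le W\le V\le Cs^{1-b}$.
Let primes on $m$, $\bv$ and $s$ refer to $F(\bx)$. The matrix $A$ preserves the mean
and contracts deviations by $\rho$, so Taylor's theorem gives, with a fixed constant
$K$,
\begin{equation}\label{step}
|m'-f(m)|\le Ks^2,\qquad \|\bv'-f'(m)A\bv\|\le\rho Ks^2,\qquad
s'\le\rho\,(|f'(m)|+Ks)\,s .
\end{equation}
For $\bx$ near $\cS$ but not on it we have $0<m'<1$, and hence
\begin{equation}\label{Q}
\frac{V(F(\bx))}{V(\bx)}\le\rho\,Q(\bx)\,\frac{\phi(m')}{\phi(m)},\qquad
Q(\bx)=(|f'(m)|+Ks)\Big[\frac{w(m)}{w(m')}\Big]^b .
\end{equation}

We claim that $Q(\bx)\to g_b(z)$ as $\bx\to z\one$, for every $z\in[0,1]$. Let first
$z\ne c$. By Eq.~(\ref{cube}), $s^2/w(m)\to0$, even if $z$ is $0$ or $1$. Then
Eqs.~(\ref{factor}) and (\ref{step}) give $w(m')/w(m)\to(z-c)^2p_2(z)>0$, and the
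claim follows. For $z=c$, put $D^2=\langle(\bx-c\one)^2\rangle=(m-c)^2+s^2$. We have
$1-m'=\langle\one-f(\bx)\rangle\ge D^2/C$ and $|f'(m)|+Ks\le CD$. Therefore
$Q\le CD^{1-2b}\to0=g_b(c)$, which is where we need $b<1/2$. By the claim and
Eq.~(\ref{phi}), the right side of Eq.~(\ref{Q}) has a limit not exceeding
$\rho\Gamma<1$ at every point of $\cS$. Since $\cS$ is compact, there are
$\kappa_0<1$ and $r_0>0$ such that $V(F(\bx))\le\kappa_0V(\bx)$ on $U=\{V\le r_0\}$.

Next we include the errors. If $\bx$ and $\by$ lie in the cube and
$|\bx-\by|\le\delta$, then for any $M>0$
\begin{equation}\label{noise}
W(\bx)\le\max\Big\{\tfrac12\sqrt N\,(M\delta)^{1-b},\
(1+4/M)^b\,W(\by)+M^{-b}\delta^{1-b}\Big\}.
\end{equation}
Indeed, if $w(m(\bx))\le M\delta$, the first bound follows from Eq.~(\ref{cube}).
Otherwise $w(m(\by))\le(1+4/M)\,w(m(\bx))$, because $|w'|\le4$, and the second bound
follows from $s(\bx)\le s(\by)+\delta$. Take $M$ large and then $\delta$ small. As
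$\phi$ is uniformly continuous, there is a $\kappa<1$ such that
$V(\bx_{n+1})\le\kappa V(\bx_n)+C\delta^{1-b}$ whenever $\bx_n\in U$. For small
$\delta$ a $\delta$-trajectory therefore cannot leave $U$, and its spread obeys
\begin{equation}\label{spread}
s_n\le\kappa^nV(\bx_0)+C\delta^{1-b}.
\end{equation}
Since $1-b$ can be taken arbitrarily close to $\beta$, this proves the upper bound on
$B(\delta)$ in (A).

The shadowing orbit is obtained from the mean. By Eq.~(\ref{step}),
$|m_{n+1}-f(m_n)|\le\delta_n\equiv\delta+Ks_n^2$. The identity
$\sin^2\theta-\sin^2\theta'=\sin(\theta-\theta')\sin(\theta+\theta')$ gives
\begin{equation}\label{theta}
|x-y|\le|\theta(x)-\theta(y)|\le\arcsin\sqrt{|x-y|},
\end{equation}
so $\nu_n\equiv|\theta(m_{n+1})-\theta(f(m_n))|\le\arcsin\sqrt{\delta_n}$. We use the
usual backward construction; for shadowing of single tent and logistic maps, and for
the scale $\sqrt\delta$, see Ref.~\cite{coven}. A finite trajectory is first continued
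without errors. Let $\psi_n$ be an inverse branch of $f$ with $\psi_n(f(m_n))=m_n$,
and put $z_n^k=\psi_n\circ\dots\circ\psi_{k-1}(m_k)$, with $z_n^n=m_n$. The points
$z_n^{k+1}$ and $z_n^k$ are the images of $m_{k+1}$ and $f(m_k)$ under the same
inverse branch of $f^{k+1-n}$. Thus
\begin{equation}\label{pull}
|\theta(z_n^{k+1})-\theta(z_n^k)|\le C\tau^{k+1-n}\nu_k ,
\end{equation}
with $C=1$ and $\tau=1/2$ for the logistic map. The limits $z_n=\lim_kz_n^k$ exist,
form a true orbit of $f$, and satisfy $|z_n-m_n|\le C\sup_{k\ge n}\sqrt{\delta_k}$.
Together with Eq.~(\ref{spread}) and $1-b>1/2$, this proves Eq.~(\ref{shadow}).

The lower bounds in (A) and (B) both come from the dynamics near the origin. Consider
a true trajectory with $m_0,\dots,m_{n-1}\le\zeta$, where $\zeta$ is small. By
Eqs.~(\ref{cube}) and (\ref{step}), $m_{j+1}=am_j[1+O(m_j)]$ and
$\|\bv_{j+1}-aA\bv_j\|\le Cm_js_j$, with constants independent of $\zeta$. The means
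grow geometrically, so $\sum_{j<n}m_j\le C\zeta$. It follows that
$s_j\le e^{C\zeta}(\rho a)^js_0$ for $j\le n$, and on summing the errors,
$\|\bv_n-a^nA^n\bv_0\|\le C\zeta(\rho a)^ns_0$. We fix $\zeta$ so small that
\begin{equation}\label{corner}
\tfrac12a^nm_0\le m_n\le2a^nm_0,\qquad
\|\bv_n-a^nA^n\bv_0\|\le\tfrac12(\rho a)^ns_0 .
\end{equation}
Let $\be\perp\one$ be an eigenvector of $A$ with eigenvalue $\pm\rho$ and $|\be|=1$.
One error takes the origin to $\frac\delta2(\one+\be)$, whose spread $s_0$ is of order
$\delta$. Iterate this point exactly until $m_n>\zeta$. By Eq.~(\ref{corner}), $a^n$
is then of order $1/\delta$, and
$s_n\ge\frac12(\rho a)^ns_0\ge\delta^{\ln(1/\rho)/\ln a}/C$. Hence
$B(\delta)\ge\delta^\beta/C$, which completes the proof of (A).

Equation (\ref{corner}) does not require $\rho\Lambda<1$, and it has a second
consequence. Since $s_0\le\sqrt Nm_0$ and $a^nm_0\le2$, any true trajectory that has
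spent $n$ steps in the region $m\le\zeta$ has
\begin{equation}\label{squeeze}
s_n\le3\sqrt N\rho^n .
\end{equation}
A long stay near the origin thus synchronizes the lattice, even when the origin is
transversely unstable. We can therefore let the origin play the part of the
transversely stable orbit in the standard obstruction to shadowing
\cite{dawson,yuan}. Any two points of $\cS$ are joined by a synchronized
$\delta$-trajectory of at most $C\ln(1/\delta)$ steps, because the laps of $f^n$ have
length at most $C\tau^n$ and each is mapped onto $[0,1]$. Suppose that some
$\delta$-trajectory goes from $\cS$ to a state of spread $\sigma$. Starting anywhere
on $\cS$, go to the origin, rest there for $T$ steps, go to the beginning of that
trajectory, and follow it. Let $n$ be the number of steps after the rest, and put
$L=\max|f'|$, so that $s(F(\bx))\le Ls(\bx)$ for all $\bx$. By Eq.~(\ref{squeeze}), a
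true trajectory which stays within $\zeta$ of this sequence ends with spread at most
$3\sqrt N\rho^TL^n$. The shadowing distance is therefore at least
\begin{equation}\label{obstruction}
\min\big\{\zeta,\ \sigma-3\sqrt N\rho^TL^n\big\}.
\end{equation}
Letting $T\to\infty$, we get $E(\delta)\ge\min\{\zeta,B(\delta)\}$ for every $\rho<1$.

Now let $\rho\Lambda>1$. There is a point $q\in(0,1)$ of some period $\ell$ for which
the Jacobian $DF^\ell(q\one)=(f^\ell)'(q)A^\ell$ has an expanding eigenvector
orthogonal to $\one$. We apply the unstable manifold theorem, in the form that allows
zero and neutral eigenvalues \cite{hps}. It gives a local manifold through $q\one$,
tangent to the sum of the expanding eigenspaces, whose points have backward orbits
converging exponentially to the cycle. This manifold is not contained in $\cS$, so it
contains a point of spread $\sigma>0$, independent of $\delta$. One error moves the
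cycle onto the backward orbit of that point, which is then reached within
$C\ln(1/\delta)$ steps. In Eq.~(\ref{obstruction}) we thus have $n\le C\ln(1/\delta)$,
and a rest of $T\le C\ln(1/\delta)$ steps is enough to make the shadowing distance at
least $2r\equiv\min\{\zeta,\sigma/2\}$.

For random errors, take as reference the trajectory just built, with $\delta/2$ in
place of $\delta$, and put $t=\delta/(2L+2)$. The map $F$ has Lipschitz constant $L$
in the maximum norm. So if $\bx_n$ is within $t$ of the reference, every point of the
cube within $t$ of the next reference point is within $\delta$ of $F(\bx_n)$. These
points fill a volume of at least $t^N$. The random trajectory therefore stays within
$t$ of the reference with conditional probability at least $1/C$ per step, and with
probability at least $\delta^C$ throughout. Its shadowing distance is then at least
$2r-t\ge r$. This proves (B), and also (iii), since $\Lambda=2$ for the logistic map.

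We turn to the constant in Eq.~(\ref{main}), so let $f$ be the logistic map and
$\rho<1/2$. For a trajectory starting on $\cS$, Eq.~(\ref{spread}) gives
$|\bx_n-m_n\one|=o(\sqrt\delta)$ and $\delta_n\le\delta'=[1+o(1)]\delta$, uniformly in
$n$. It remains to estimate $|z_n-m_n|$. Take any sequence of trajectories and times
with $\delta\to0$, relabel the chosen time as $0$, and pass to a subsequence on which
$m_0\to m^*$. Fix $k$. Then $m_j\to f^j(m^*)$ for $j\le k$. Since the set $\{0,1\}$ is
mapped into itself, the indices $1\le j\le k$ with $f^j(m^*)\notin\{0,1\}$ are
$j=1,\dots,l$, for some $0\le l\le k$. The function $\theta$ is smooth inside $(0,1)$,
so $\nu_0,\dots,\nu_{l-1}$ are $O(\delta)$, and $|z_0^l-m_0|=O(\delta)$. For
$l<j\le k$, the points $m_j$ and $f^{j-l}(m_l)$ tend to the same endpoint and so
belong to the same branch. Consequently $\psi_0\circ\dots\circ\psi_{k-1}$, which sends
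$m_k$ to $z_0^k$, sends $f^{k-l}(m_l)$ to $z_0^l$. Also
$|m_k-f^{k-l}(m_l)|\le4^k\delta'/3$, because $|f'|\le4$. Bounding the three
differences $m_0-z_0^l$, $z_0^l-z_0^k$ and $z_0^k-z_0$ by Eqs.~(\ref{theta}) and
(\ref{pull}), we find
\begin{equation}
|z_0-m_0|\le O(\delta)+2^{-k}\arcsin\sqrt{4^k\delta'/3}+2^{-k}\arcsin\sqrt{\delta'} .
\end{equation}
Thus $\limsup E(\delta)/\sqrt\delta\le3^{-1/2}+2^{-k}$, and $k$ is arbitrary.

To see that this constant is attained, take the synchronized $\delta$-trajectory
$m_0=1/2$, $m_1=1-\delta$, and $m_{j+1}=f(m_j)+\delta$ for $j\ge1$. Stop it at a time
$k$ for which $4^k\delta$ is of order $\delta^{1/4}$. The sum $m_2+\dots+m_k$ tends to
zero, so the nonlinear terms are negligible and $m_k=[1+o(1)]4^k\delta/3$. Suppose
that a true trajectory $\bz_j$, synchronized or not, stays within a distance
$d\le\sqrt\delta$. Then $1-\langle\bz_1\rangle\le4d^2$, and
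$f(x)\le4\min\{x,1-x\}$ gives $\langle\bz_k\rangle\le4^kd^2$. Hence
$4^kd^2\ge m_k-d$. Since $d=o(m_k)$, we obtain $d^2\ge[1+o(1)]\delta/3$. This
completes the proof of (i).

At the blowout point $\rho=1/2$ we use a normal form at the fixed point $\frac34\one$,
as is done for bubbling transitions \cite{bubbling}. A displacement $\boldsymbol\xi$
from this point is mapped to $-2A\boldsymbol\xi-4A\boldsymbol\xi^2$. Let $\mathcal K$
be the kernel of $I+2A$. If $\mathcal K=\{0\}$, let $\be$ be an eigenvector of $A$
with eigenvalue $1/2$ and $\|\be\|=1$, and set $\gamma=0$. Otherwise let $\be$
maximize $\langle\be^3\rangle$ on the sphere $\|\be\|=1$ of $\mathcal K$, and set
$\gamma=\langle\be^3\rangle\ge0$. In both cases $\be^2-\gamma\be$ is orthogonal to
$\mathcal K$, in the second by the Lagrange condition. We can therefore solve
$(I+2A)\bu=-4A(\be^2-\gamma\be)$. Substitution shows that
$\boldsymbol\xi(t)=t\be+t^2\bu$ is mapped to $\boldsymbol\xi(t')+O(t^3)$, where $t'=-t$
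in the first case and $t'=t+2\gamma t^2$ in the second. Keeping $t\ge0$ in the second
case, we always have $|t'|\ge|t|$. As long as $|t|\le\delta^{1/3}/C$, half of the
allowed error cancels the term $O(t^3)$, and the other half can increase $|t|$ by
$\delta/C$ at each step. The spread of $\boldsymbol\xi(t)$ is at least $|t|/2$ for
small $t$. Starting from $t=0$ we get $B(\delta)\ge\delta^{1/3}/C$, and
Eq.~(\ref{obstruction}) gives (ii).

The estimates behind (i) apply at ordinary machine precision. For the logistic map
$m'=w(m)-4s^2$ and $1-m'=R^2\le1$, where $R^2=(1-2m)^2+4s^2$. Moreover
$s'\le4\rho s(|1-2m|+\sqrt Ns)$, and Eq.~(\ref{cube}) gives
$w(m')\ge4R^2w(m)(1-2\sqrt Ns)$. Put $R_0=(1+N/4)^{-1/(2-4b)}$. By the Cauchy--Schwarz
inequality, the ratio $(|1-2m|+\sqrt Ns)/R^{2b}$ is at most
$\sqrt{1+N/4}\,R^{1-2b}\le1$ when $R\le R_0$. When $R\ge R_0$ it is at most
$1+\sqrt NsR_0^{-2b}$. Hence, for $2\sqrt Ns<1$,
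\begin{equation}\label{explicit}
W(F(\bx))\le4^{1-b}\rho\,\frac{1+\sqrt N\,s\,R_0^{-2b}}{(1-2\sqrt N\,s)^b}\,W(\bx).
\end{equation}
Take $N=21$, $\rho\le0.44$, $\delta=10^{-14}$ and $b=3/7$, so that $R_0^{-2b}=2.5^6$
and $\delta^{1-b}=10^{-8}$. If $W\le10^{-6}$, the factor in Eq.~(\ref{explicit}) is
below $0.973$. With $M=128$, Eq.~(\ref{noise}) bounds the next value of $W$ by
$\max\{3.7\times10^{-7},\,0.99\times10^{-6}\}$. The region $W\le10^{-6}$ is thus never
left. By Eq.~(\ref{pull}), a trajectory that enters it is from then on shadowed
forever, within
\begin{equation}
\sqrt{21}\times10^{-6}+\arcsin\sqrt{10^{-14}+4\times10^{-12}}<10^{-5}.
\end{equation}
This covers the ring with $\epsilon=1$ and $\alpha=1$, for which Eq.~(\ref{rho}) gives
$\rho\approx0.438$. That point lies inside the interval $0.940<\alpha<1.146$ in which
Ref.~\cite{viana} placed the shadowing breakdown.

The fluctuations on which that conclusion rested are real. For the logistic map the
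largest time-$n$ transversal exponent is
$\ln(2\rho)+(2n)^{-1}\ln[w(f^n(x))/w(x)]$ (cf.\ Ref.~\cite{ftle}). If $1/4<\rho<1/2$,
it is positive near $x=0$ and negative near $x=3/4$, for every $n$. Result (i) shows
that fluctuation about zero, even at all time scales, is not enough to imply a loss of
shadowing.

Finally, we compare the shadowing threshold $\rho=1/\Lambda$ with the blowout
$\rho=e^{-\lambda}$ for a general admissible map. Here $\lambda=\int\ln g\,d\mu$ is the
Lyapunov exponent of the natural measure $\mu$. By the theory of expanding Markov maps,
$\mu$ is ergodic and its density in $\theta$ is bounded above and away from zero
\cite{demelo}. Since all laps are mapped onto $[0,1]$, the average of $G_n$ over
$\theta$ is $2^n$. Equation (\ref{Gn}) and Jensen's inequality then give
\begin{equation}
e^{\lambda}\le2\le\Lambda .
\end{equation}
Suppose that $\Lambda=2$. By Eq.~(\ref{Gn}), every lap of $f^n$ has $\mu$-measure at
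least $2^{-n}/C$. The invariant measure that gives each lap the weight $2^{-n}$ is then
absolutely continuous with respect to $\mu$, and by ergodicity it equals $\mu$. It
follows that $G_n/2^n$ is bounded above and away from zero. So $\lambda=\ln2$, and
every interior cycle of period $n$ has multiplier $\pm2^n$. Conversely, these
multipliers give $\Lambda=2$. For every other admissible map, shadowing fails in the
nonempty interval $1/\Lambda<\rho<e^{-\lambda}$, while the CS state is still
transversely stable on average. An example is $f=w\,[1+t(1-w)]$ with small $t>0$. Here
$g$ is uniformly close to $2$ and $a=4(1+t)$, so that $2<\Lambda<a$. The onset of UDV,
the shadowing breakdown and the blowout then occur at three different couplings.

In conclusion, the validity of synchronized numerical trajectories at the outer crisis
is decided by the most unstable cycle in the interior of the interval. The fixed point
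on the boundary can create UDV and amplify rounding errors by a power of $1/\delta$,
but it does not move the threshold. The breakdown before the blowout proposed in
Ref.~\cite{viana} takes place for all admissible maps except those with the multipliers
of the logistic map, for which shadowing lasts forever throughout the transition
region. These results concern trajectories that start on or near the synchronization
manifold. They do not describe the transients from random initial conditions reported
in Ref.~\cite{viana}, although they show that no macroscopic burst can begin close
enough to CS when $\rho<1/2$. The neighborhood and the error level that we can guarantee
shrink as the threshold is approached. The exact order of $E(\delta)$ at the threshold,
and the typical shadowing time beyond it, remain open.

\end{document}
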